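\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Plateau problem without periodicity]
{The Plateau problem for complete curves without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every locally finite union of disjoint, properly embedded, noncompact curves in $\R^3$ which are piecewise smooth and have no cusps is the boundary of a properly immersed simply connected minimal surface. The curves need not be periodic, and nothing is assumed about their number or their behavior at infinity. It is also shown that two disjoint curves, merely continuous, which run through a double cone of half-angle at most $56^\circ$ bound a strip of least area inside their convex hull. For wide cones there may be no connected solution inside the convex hull.\\

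\noindent{\it Keywords}: Plateau problem, noncompact boundary, proper minimal surface, Mergelyan approximation\\
{\it MSC}\,: 53A10, 49Q05, 30E10
\end{abstract}

\maketitle

\section{Introduction}
Douglas \cite{D} and Rad\'o \cite{R} showed that a Jordan curve in $\R^3$ bounds a minimal disk. Much less is known about curves which run off to infinity. A spanning surface then usually has infinite area, and the solutions for larger and larger compact pieces of the boundary may diverge or break apart.

The existence theorems known to us avoid this difficulty by prescribing the shape of the boundary near infinity. Tomi \cite{T} constructed simply connected properly immersed solutions of quadratic area growth for a class of unbounded curves which contains the properly embedded piecewise $C^{1,\alpha}$ curves with polynomial ends. Choe \cite[Theorem 2.2]{C} treated disconnected boundaries $\Gamma$ which are rectifiable and periodic. He found a simply connected minimal surface spanning $\Gamma$ which is periodic and has least area per period. When the symmetry is a screw motion or a translation, his $\Gamma$ has two components and his surface is a strip. Periodicity is offered in \cite{C} as one instance of the extra condition which a noncompact boundary seems to need.

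In this paper we show that no condition at infinity is needed. {\it Every} locally finite union $\Gamma$ of disjoint, properly embedded, noncompact, piecewise smooth curves without cusps bounds a properly immersed simply connected minimal surface (Theorem \ref{main}). There may be one curve or infinitely many, and they may be knotted, linked, or far from each other. The conformal type of the surface can be prescribed as well.

We then look for solutions of least area. Two disjoint curves which run through a double cone of half-angle less than $56.4\ldots^\circ$ bound a proper minimal strip which has least area with respect to all compact changes (Theorem \ref{least}). Here the curves are only continuous. The helically and translationally periodic pairs of \cite{C} lie in cylinders, so they all satisfy this hypothesis. The strip lies in the closed convex hull of $\Gamma$. In a wide cone, on the other hand, there are two smooth curves which bound no connected proper minimal surface in their convex hull (Proposition \ref{hull}). So Theorem \ref{main} cannot be proved by taking limits of Douglas solutions inside the convex hull.

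Our proof of Theorem \ref{main} uses complex approximation. The inductive scheme which makes the surface proper is due to Alarc\'on and L\'opez \cite{AL}, who worked with surfaces without boundary, and it relies on the deformation of L\'opez and Ros \cite{LR}. Approximation destroys the boundary condition. The new point is that this condition can be restored exactly, by a correction which is small on the whole parameter domain however large the approximant may be (Lemma \ref{correct}). This is an infinite dimensional analogue of the correction of periods by sprays in \cite{AFL}. The proof of Theorem \ref{least} follows Douglas's passage from polygons to arbitrary Jordan curves. It uses the catenoid barriers of Osserman and Schiffer \cite{OS}, and a subharmonic function suggested by the quadratic ones of Hildebrandt \cite{H}.

The two theorems have different limitations. Theorem \ref{main} asks for more local regularity than \cite{C} and \cite{T}, and we have not been able to remove this assumption. It makes no claim about area. Theorem \ref{least} needs no regularity but restricts the position of the curves. Neither theorem asserts that the surface has the symmetries of $\Gamma$; in the generality of Theorem \ref{main} this is impossible (Remark \ref{rem}).

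\section{Plateau problem for complete curves}
Let $\HH$ be the open upper half plane and $\Hb=\HH\cup\R$. We shall parametrize our surfaces by $\HH$ together with an open part of its boundary.

\begin{definition}
Let $O\subset\R$ be a nonempty open set. A {\it complete curve} is the image $\Gamma$ of a proper injective continuous map $\gamma:O\to\R^3$. It is {\it piecewise smooth without cusps} if $\gamma$ can be so chosen that, for a set $P\subset O$ of {\it corners} with no accumulation point in $O$,

a) $\gamma$ is $C^\infty$ and $\gamma'\ne0$ on every compact interval of $O$ with no corner in its interior;

b) at $t\in P$ the two one-sided derivatives of $\gamma$ make an angle $\pi\mu_t$ with $0\le\mu_t<1$.

After a change of parameter which fixes $P$ we may, and do, assume that $|\gamma'|$ is continuous.
\end{definition}

Thus a complete curve is a locally finite union of disjoint simple curves, each of which tends to infinity in both directions. Any open set $O$ with the right number of components can be used to parametrize it.

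\begin{theorem}\label{main}
Let $\Gamma=\gamma(O)$ be a complete curve which is piecewise smooth without cusps, and set $M=\HH\cup O$. Then there is a proper continuous map $X:M\to\R^3$ which is a conformal minimal immersion on $M\setminus P$, smooth up to the boundary, and which maps $O$ homeomorphically onto $\Gamma$. More precisely, $X|_O=\gamma\circ s$ for an increasing homeomorphism $s$ of $O$ which fixes $P$.
\end{theorem}

The proof occupies the rest of this section. We begin with some notation. The dot and cross products are extended complex bilinearly to $\C^3$. Put
$$\mathcal N=\{F\in\C^3\setminus\{0\}:F\cdot F=0\}.$$
For $F\in\mathcal N$ the vectors $\re F$ and $\im F$ are orthogonal and of equal length. Let $N(F)$ be the unit vector in the direction of $\re F\times\im F$. It does not change when $F$ is multiplied by a nonzero complex number. A real unit vector $v$ satisfies $v\cdot F=0$ only if $v=\pm N(F)$.

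A function on a union of intervals is {\it of class} $W$ if it is locally in $W^{1,p}$ for some $p>1$. The letter $I$ always denotes a finite union of nondegenerate compact intervals of $O$, at most one in each component of $O$, with no endpoint in $P$. Set
$$P_I=P\cap I,\qquad \omega(z)=\omega_I(z)=\prod_{t\in P_I}(z-t)^{-\mu_t},$$
with $0\le\arg(z-t)\le\pi$. On $\R\setminus P_I$ we write
$$\theta=\omega/|\omega|,\qquad \dot g=g'/|\omega|.$$
The function $\theta$ is locally constant and $\theta(t+)=e^{i\pi\mu_t}\theta(t-)$ for $t\in P_I$. If $\Gamma$ is smooth, then $\omega=\theta=1$.

\begin{definition}\label{datum}
a) A compact contractible set $S$ with $I\subset S\subset\Hb$ is {\it admissible} if it is the union of finitely many disjoint closed disks with piecewise smooth boundary and finitely many smooth arcs. The arcs meet the disks and one another only at endpoints, and each arc either lies in $I$ or meets $I$ at most at its endpoints.

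b) A {\it datum} on $S$ is a pair $(F,X)$. Here $F:S\to\mathcal N$ is continuous, holomorphic in the interior of $S$ and of class $W$ on $I$, and $X:S\to\R^3$ is a primitive of $\re(\omega_IF\,dz)$ along $S$.

c) A map $F:\Hb\to\mathcal N$ is {\it global} if it is continuous, holomorphic in $\HH$ and of class $W$ on $\R$. Together with a primitive $X$ of $\re(\omega_IF\,dz)$ it forms a {\it global datum}. In this case $X$ is a conformal minimal immersion of $\HH$.

d) A datum {\it spans $\Gamma$ over} $I$ if $X=\gamma\circ s$ on $I$, where $s$ is continuous and strictly increasing, maps each interval of $I$ into the component of $O$ containing it, fixes each point of $P_I$, and satisfies $s(I)\cap P=P_I$.
\end{definition}

We write $f_j\rightrightarrows f$ if $f_j\to f$ uniformly on $S$ and in $W^{1,p}(I)$ for some $p>1$, and $f_j=f$ on $P_I$.

\begin{lemma}\label{approx}
Let $S$ be admissible. Suppose that $d:S\to\C$ is continuous, constant on each disk of $S$, and in $W^{1,p}(I)$. Then there are polynomials $q_j$ with $q_j\rightrightarrows d$, for the same $p$.
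\end{lemma}

\begin{proof}
We can approximate $d$, uniformly and in $W^{1,p}(I)$, by functions which agree with $d$ on the disks, are smooth on the arcs, and are constant near the endpoints of each arc. The derivative of such a function with respect to $z$ along $S$ is continuous and vanishes on the disks. Since $\C\setminus S$ is connected, Mergelyan's theorem makes this derivative a uniform limit of polynomials. Their primitives converge in both norms, because any two points of $S$ are joined in $S$ by a path of bounded length. The values on $P_I$ are corrected by adding small interpolating polynomials.
\end{proof}

For a real unit vector $v$ and $a,b\in\C$ define the linear map
$$G(a,b)=\exp(b)\exp(a\,v\times\,\cdot\,):\C^3\to\C^3.$$
It is a complex rotation about $v$ followed by a dilation. Hence it preserves $\mathcal N$, and $v\cdot G(a,b)F=\exp(b)\,v\cdot F$. The next lemma is the main step. Note that it assumes no bound on $F_j$ outside $S$.

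\begin{lemma}\label{correct}
Let $(F_*,X_*)$ be a datum on $S$ which spans $\Gamma$ over $I$, and let $v$ be a unit vector with $v\cdot F_*\neq0$ on $I$. Let $F_j$ be global maps with $F_j\rightrightarrows F_*$. Then for large $j$ there are global data $(\tilde F_j,\tilde X_j)$ which span $\Gamma$ over $I$, converge to $(F_*,X_*)$ uniformly on $S$, and satisfy
$$\tilde F_j=G(a_j,b_j)F_j,\qquad a_j,b_j\to0\ \text{uniformly on }\Hb.$$
\end{lemma}

\begin{proof}
Choose $p>1$ so close to $1$ that $F_j\to F_*$ in $W^{1,p}(I)$ and
\begin{equation}\label{p}
p\mu_t<1,\qquad p(1-\mu_t)<1\qquad\text{whenever } t\in P_I,\ \mu_t>0.
\end{equation}
Write $X_*=\gamma\circ s_*$ on $I$. Then $\omega\in L^p(I)$ and $s_*\in W^{1,p}(I)$, and
$\dot s_*=|F_*|/(\sqrt2\,|\gamma'\circ s_*|)$ is a positive function in $W^{1,p}(I)$. Fix $t_0\in I$ and an admissible set $T\subset S$ without disks, that is, a tree containing $I$. We use the following real Banach spaces.
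\begin{itemize}
\item $W_0$ consists of the functions in $W^{1,p}(I)$, scalar or vector valued, which vanish on $P_I$.
\item $\mathcal Y$ consists of the absolutely continuous $g:I\to\R^3$ with $\dot g\in W_0$. The norm is $\sup|g|+\|\dot g\|_{W^{1,p}}$.
\item $\mathcal Z$ consists of the absolutely continuous $\zeta:I\to\R$ with $\dot\zeta\in W_0$ and $\zeta=0$ on $P_I$, normed in the same way.
\item $\mathcal H$ consists of the holomorphic functions $a$ on $\HH$ such that $a$ and $a'$ are in the Hardy space $H^p(\HH)$. The subspace of those vanishing on $P_I$ is $\mathcal H_0$.
\end{itemize}
The space $\mathcal H$ embeds continuously in the bounded continuous functions on $\Hb$, and $a\exp(h)\in\mathcal H$ if $a,h\in\mathcal H$. By M. Riesz's theorem every real function in $W^{1,p}(I)$ is the restriction of $\im h$ for some $h\in\mathcal H$, which can be chosen to depend linearly on the function.

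Let $\mathcal F$ be the affine Banach space of continuous $F:T\to\C^3$ with $F\in W^{1,p}(I)$ and $F=F_*$ on $P_I$. For $F\in\mathcal F$, $a,b\in\mathcal H_0$, small $\zeta\in\mathcal Z$ and $c\in\R^3$ define
$$\Psi(F;a,b,\zeta,c)(t)=c+\re\int_{t_0}^t\omega\,G(a,b)F\,dz-\gamma(s_*(t)+\zeta(t)),\qquad t\in I,$$
where the integral is taken along $T$. The map $s_*+\zeta$ still has the properties in Definition \ref{datum} d), and
$$\dot\Psi=\re\big(\theta\,G(a,b)F\big)-(\dot s_*+\dot\zeta)\,\gamma'\circ(s_*+\zeta).$$
On each closed interval between consecutive corners or endpoints, this is an element of $W^{1,p}$ which depends in a $C^1$ manner on the variables. Its one-sided limits on $P_I$ do not depend on the variables. Since $\Psi$ vanishes at $(F_*;0,0,0,X_*(t_0))$, these limits are zero. So $\Psi$ is a $C^1$ map into $\mathcal Y$. Its partial derivative with respect to $(a,b,\zeta,c)$ at that point is
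$$L(a,b,\zeta,c)=c+\re\int_{t_0}^t\omega\,\delta\,dz-\zeta\,\gamma'\circ s_*,\qquad \delta=bF_*+a\,v\times F_*.$$
We shall show that $L$ is onto, by proving that its range is closed and dense.

On $I\setminus P_I$ write $\theta F_*=\lambda(\tau+i\nu)$, where $\lambda>0$ and $\tau,\nu$ are orthonormal. Then $\gamma'\circ s_*$ is a positive multiple of $\tau$, and $N:=N(F_*)=\tau\times\nu$. Expanding $v$ in the frame $\tau,\nu,N$ gives
$v\times F_*=-i(v\cdot N)F_*+i(v\cdot F_*)N$. Hence
\begin{equation}\label{lin}
\re(\theta\delta)=\lambda(\re\beta)\,\tau-\lambda(\im\beta)\,\nu-\im(\theta a\,v\cdot F_*)\,N,\qquad \beta=b-i(v\cdot N)a.
\end{equation}

\smallskip
{\it The range is closed.} We have
$$\dot L=L_0(a,b,\zeta)-\zeta\,\dot s_*\,\gamma''\circ s_*,\qquad L_0(a,b,\zeta):=\re(\theta\delta)-\dot\zeta\,\gamma'\circ s_*.$$
The inclusion $\mathcal Z\subset W^{1,p}(I)$ is compact, since $\zeta'=|\omega|\dot\zeta$ and $W^{1,p}(I)$ embeds compactly in $C(I)$. So $\dot L-L_0$ is a compact operator into $W_0$. Moreover, $g\in\mathcal Y$ is determined by $\dot g$ and finitely many constants. A bounded operator whose range has finite codimension has closed range, and a compact perturbation of it is again of this kind \cite[Chapter IV, \S5]{K}. It therefore suffices to solve $L_0(a,b,\zeta)=f$ for all $f\in W_0$ which satisfy finitely many linear conditions.

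We first match the $N$-components. Choose $h\in\mathcal H$ such that $\im h$ is an argument of $v\cdot F_*$ on $I$. Then $v\cdot F_*=\rho\exp(h)$ with $\rho>0$ in $W^{1,p}(I)$. Put $g=-f\cdot N/\rho\in W_0$. We look for $a$ in the form $A\exp(-h)$, with $A\in\mathcal H_0$ and $\im(\theta A)=g$ on $I$. Set
$$\omega_1(z)=\prod_{t\in P_I,\ \mu_t>0}(z-t)^{1-\mu_t},\qquad k=\frac{\omega_1}{\theta}\,g',\qquad
B(z)=\frac1{\pi\omega_1(z)}\int_I\frac{k(x)\,dx}{x-z}.$$
The function $\omega_1/\theta$ is real on $\R$, so $k$ is real and $\im(\theta B)=g'$ almost everywhere on $I$. The Hilbert transform is bounded on $L^p$ with the weight $|x-t|^\alpha$ when $-1<\alpha<p-1$. By \eqref{p} this applies with $\alpha=-p(1-\mu_t)$, so the boundary values of $B$ are in $L^p(\R)$. As $B$ is in the Smirnov class, $B\in H^p(\HH)$ (see \cite[Chapters II and VI]{Ga} for these facts). If $\int_Ik=0$, then $B=O(|z|^{-2})$ at infinity, and the primitive $A$ of $B$ vanishing at infinity is in $\mathcal H$. The function $\im(\theta A)-g$ is constant on each interval of $I\setminus P_I$. After imposing finitely many further linear conditions on $f$, these constants vanish and $A\in\mathcal H_0$.

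Next choose $b\in\mathcal H$ with $\im b=(v\cdot N)\re a-f\cdot\nu/\lambda$ on $I$. By \eqref{lin} this matches the $\nu$-components. Finitely many conditions on $f$ ensure that $b\in\mathcal H_0$. Finally, the $\tau$-components determine $\dot\zeta\in W_0$, and finitely many more conditions allow us to take $\zeta=0$ on $P_I$. Thus the range of $L$ is closed.

\smallskip
{\it The range is dense.} Given $g\in\mathcal Y$, put $f=\dot g$ and define on $I$
\begin{equation}\label{point}
a=\frac{-i\,f\cdot N}{\theta\,v\cdot F_*},\qquad b=i(v\cdot N)a+\frac{f\cdot\tau-i\,f\cdot\nu}{\lambda}.
\end{equation}
Then $a,b\in W_0$ and $\re(\theta\delta)=f$. Extend $a,b$ continuously to $T$. The difference $g-\re\int_{t_0}^t\omega\delta\,dz$ is constant on each interval of $I$.

Consider an interval of $I$ not containing $t_0$. The path in $T$ from $t_0$ reaches it through a short arc outside $I$ on which $v\cdot F_*\ne0$. Formula \eqref{point} also applies on this arc, with $\theta$ replaced by the phase of $\omega\,dz$. So by changing $a,b$ in the interior of the arc we can add any vector of $\R^3$ to $\re\int\omega\delta\,dz$. Treating the intervals in the order of their distance from $t_0$ in $T$, we make all the constants equal to one vector $c$.

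By Lemma \ref{approx}, applied to $T$, we can approximate $a,b$ by polynomials vanishing on $P_I$. A polynomial $q$ is in turn approximated, uniformly on $T$ together with its derivative, by $q(z)(1-i\varepsilon z)^{-m}\in\mathcal H$, where $m>\deg q$ and $\varepsilon\downarrow0$. Hence $g$ is in the closure of the range of $L$.

\smallskip
We now use Graves's implicit function theorem \cite{Gr}: if a $C^1$ map $\Psi(F;y)$ between Banach spaces vanishes at $(F_*;y_*)$ and its derivative in $y$ is onto there, then for $F$ near $F_*$ the equation $\Psi(F;y)=0$ has a solution $y$ which tends to $y_*$ as $F\to F_*$. Since $F_j\to F_*$ in $\mathcal F$, we get solutions $(a_j,b_j,\zeta_j,c_j)\to(0,0,0,X_*(t_0))$. Put $\tilde F_j=G(a_j,b_j)F_j$, and let $\tilde X_j$ be the primitive of $\re(\omega\tilde F_jdz)$ with $\tilde X_j(t_0)=c_j$. These data have all the required properties.
\end{proof}

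The hypothesis on $v$ holds for almost every unit vector, because $N(F_*)$ maps $I$ onto finitely many rectifiable curves in $\mathbb S^2$. We draw two consequences from Lemma \ref{correct}. The first enlarges the part of $\Gamma$ which is spanned.

\begin{lemma}\label{extend}
Let $(F_*,X_*)$ be a datum on $S$ which spans $\Gamma$ over $I$. Assume that either $S$ has no disk, or $S$ has one disk $K$ and $X_*=X$ on $K$ for a global datum $(F,X)$ with weight $\omega_{I'}$, where $I'\subset I$. Then $(F_*,X_*)$ is a uniform limit on $S$ of global data which span $\Gamma$ over $I$.
\end{lemma}

\begin{proof}
The map $\varpi(\xi,\eta)=(\xi^2-\eta^2,\,i(\xi^2+\eta^2),\,2\xi\eta)$ is a double covering of $\mathcal N$ by $\C^2\setminus\{0\}$. So $F_*=\varpi\circ\psi_*$ on $S$. If there is no disk, put $\psi=0$. Otherwise lift $F$ to $\C^2\setminus\{0\}$ on $\Hb$, and let $\psi$ be this lift multiplied by $\pm(\omega_{I'}/\omega_I)^{1/2}$, the sign being such that $\psi=\psi_*$ on $K$. The multiplier is a product of nonnegative powers of the functions $z-t$. Hence $\psi$ is continuous on $\Hb$, holomorphic in $\HH$ and of class $W$ on $\R$.

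Lemma \ref{approx} gives polynomial maps $q_j\rightrightarrows\psi_*-\psi$. Let $\Pi(z)=\prod_{t\in P_I}(z-t)$. The image of $\Hb\setminus P_I$ under $(\psi+q_j)/\Pi$ has measure zero in $\C^2$. So there are $\varepsilon_j\to0$ in $\C^2$ such that $\psi_j=\psi+q_j+\varepsilon_j\Pi$ has no zero on $\Hb$. Now apply Lemma \ref{correct} to $F_j=\varpi\circ\psi_j$ and a generic $v$.
\end{proof}

The second consequence moves part of a surface far away, while one coordinate is almost unchanged.

\begin{lemma}\label{push}
Let $(F,X)$ be a global datum which spans $\Gamma$ over $I$, and let $v$ be a unit vector with $v\cdot F\ne0$ on $I$. Let $S=K\cup\ell\cup D$ be admissible, where $K\supset I$ and $D$ are disks and $\ell$ is an arc joining them in $\HH$. Given $R>0$, there are global data $(\tilde F_j,\tilde X_j)$ spanning $\Gamma$ over $I$ such that
\begin{itemize}
\item[(a)] $(\tilde F_j,\tilde X_j)\to(F,X)$ uniformly on $K$;
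\item[(b)] $|\tilde X_j|>R$ on $D$;
\item[(c)] $v\cdot\tilde X_j\to v\cdot X$ uniformly on compact subsets of $\Hb$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose positively oriented orthonormal coordinates with third axis $v$, and write $F^\pm=F^1\pm iF^2$. Then
$$X^1+iX^2=\tfrac12\Big(\int\omega F^+dz+\overline{\int\omega F^-dz}\Big),$$
and $G(a,0)$ multiplies $F^\pm$ by $\exp(\pm ia)$. As $F^+F^-=-(v\cdot F)^2$, the function $F^+$ is not identically zero. So there is a continuous $\chi\geq0$ on $S$, supported in the interior of $\ell$, with $\int_\ell\chi\omega F^+dz\ne0$.

For $\Lambda>0$ put $a=-i\log(1+\Lambda\chi)$ and $F_*=G(a,0)F$, and let $X_*$ be the primitive which equals $X$ on $K$. Here $F^+$ has been multiplied by $1+\Lambda\chi$, and $F^-$ by a factor between $0$ and $1$. Hence on $D$ the map $X_*$ is a translate of $X$ by a vector which tends to infinity with $\Lambda$. Fix $\Lambda$ so that $|X_*|>R$ on $D$.

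Take polynomials $q_j\rightrightarrows a$ and apply Lemma \ref{correct} to $F_j=G(q_j,0)F$. This gives (a), and (b) for large $j$. Since $v\cdot\tilde F_j=\exp(b_j)\,v\cdot F$ on all of $\Hb$, (c) follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We shall use two elementary ways of producing data.

(A) Let $s$ be as in Definition \ref{datum} d), with $\dot s$ positive and of class $W$. Let $N$ be a unit vector field of class $W$ on $I$ which is perpendicular to $\gamma'\circ s$. At $t\in P_I$ we require that the rotation by $-\pi\mu_t$ about $N(t)$ carry the incoming tangent to the outgoing one. If $\mu_t>0$, one of the two unit normals to the plane of the corner does so. Define $F$ on $I$ by
$$\theta F=\dot s\,\big(\gamma'\circ s+iN\times(\gamma'\circ s)\big).$$
The requirement at the corners makes $F$ continuous. So $F$ is of class $W$ with values in $\mathcal N$, and $(\gamma\circ s)'=\re(\omega F)$.

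(B) Let $z(u)$ be a smooth arc in $\Hb\setminus P_I$, and let $c(u)$ be a regular curve in $\R^3$ with a continuous unit normal field $N(u)$. The equation $\omega F\,z'=c'+iN\times c'$ defines a continuous $\mathcal N$-valued $F$ on the arc with primitive $c$. By choosing $c'$ and $N$ at the ends we can give $F$ any values in $\mathcal N$ there.

Translate $\Gamma$ so that $0\notin\Gamma$. The sets $E_n=\{t\in O:|\gamma(t)|\le n\}$ are compact. Choose an exhaustion $I_0\subset I_1\subset\cdots$ of $O$ such that $I_0$ is a single interval, $I_n\subset\Int I_{n+1}$ and $E_n\subset\Int I_n$. By (A) and Lemma \ref{extend} there is a global datum $(F_0,X_0)$ which spans $\Gamma$ over $I_0$, with a boundary map $s_0$ satisfying $s_0(I_0)\subset\Int I_1$.

Choose closed polygonal disks $M_n$ exhausting $M$, such that $M_n\cap\R=I_n$ and $M_n$ lies in the interior of $M_{n+1}$ relative to $M$. Take $M_0$ so thin that $X_0\ne0$ on it. Let $J_n$ be the closure of $\partial M_n\cap\HH$. We shall construct global data $(F_n,X_n)$ spanning $\Gamma$ over $I_n$, with boundary maps $s_n$, such that
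\begin{itemize}
\item[(i)] $|X_n|>n$ on $J_n$;
\item[(ii)] $E_n\subset\Int s_n(I_n)$ and $s_n(I_n)\subset\Int I_{n+1}$;
\item[(iii)] $|X_{n+1}|>n$ on $M_{n+1}\setminus M_n$;
\item[(iv)] $|X_{n+1}-X_n|\le2^{-n}$ and $|dX_{n+1}-dX_n|\le2^{-n-1}|dX_n|$ on $M_n\setminus P$.
\end{itemize}
Properties (i) and (ii) hold for $n=0$. Suppose they hold for $n$. From now on $\omega=\omega_{I_{n+1}}$.

\smallskip
{\it Step 1: extension along $\Gamma$.} On $M_n$ put $X_*=X_n$ and $F_*=\omega_{I_n}F_n/\omega$. By (ii), $s_n$ extends to an increasing homeomorphism $s$ of $I_{n+1}$ which fixes the corners and has $\dot s$ positive and of class $W$. Extend the normal field $N(F_n)$ from $I_n$ to $I_{n+1}$ as in (A). This extends $F_*$ to $I_{n+1}$, with $X_*=\gamma\circ s$ there. By (ii), $|X_*|>n$ on the closure of $I_{n+1}\setminus I_n$. At the endpoints of $I_{n+1}$ we have $|X_*|>n+1$.

Each arc of $J_n$ is a cross-cut of $M_{n+1}$ and cuts off a disk. Inside these disks, join each interval of $I_{n+1}$ which misses $I_n$ to $J_n$ by an arc. The arcs are to be disjoint, and to start at interior points of the intervals which are not corners. Since $\{|x|>n\}$ is open and connected, (i) and (B) allow us to extend $(F_*,X_*)$ over these arcs with $|X_*|>n$.

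\smallskip
{\it Step 2: subdivision.} The part of $M_{n+1}$ not yet covered falls into cells. The closure of each cell is a disk bounded by one arc of $J_{n+1}$ and by an arc $\beta$ on which $X_*$ is defined. We have $|X_*|>n$ on $\beta$ and $|X_*|>n+1$ at its two ends. Divide $\beta$, at points which are not corners, into subarcs $\beta_1,\dots,\beta_m$ for which there are unit vectors $v_i$ with $v_i\cdot X_*>n$ on $\beta_i$. We can arrange that $v_1\cdot X_*>n+1$ at the first end of $\beta$ and $v_m\cdot X_*>n+1$ at the other end.

Join the division points to $J_{n+1}$ by disjoint arcs inside the cell. Over the arc starting at $\beta_i\cap\beta_{i+1}$, extend the datum by (B). Use a curve $c$ which stays in the convex set $\{v_i\cdot x>n,\ v_{i+1}\cdot x>n\}$ and ends at a point where both functions exceed $n+1$. This is possible because $v_i\ne-v_{i+1}$, so that both functions increase in the direction $v_i+v_{i+1}$.

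We now have a datum on an admissible set $S\supset M_n\cup I_{n+1}$, and it spans $\Gamma$ over $I_{n+1}$. The closure $Q$ of each component of $M_{n+1}\setminus S$ is a disk bounded by an arc $\alpha_Q\subset J_{n+1}$ and an arc $\beta_Q\subset S$. For some unit vector $v_Q$,
\begin{equation}\label{cell}
v_Q\cdot X_*>n\ \text{ on }\beta_Q,\qquad v_Q\cdot X_*>n+1\ \text{ at the ends of }\beta_Q.
\end{equation}
By Lemma \ref{extend} there is a global datum $(F,X)$, spanning $\Gamma$ over $I_{n+1}$, which is as close to $(F_*,X_*)$ on $S$ as we please. In particular we may assume that $X$ satisfies \eqref{cell}.

\smallskip
{\it Step 3: pushing the cells.} Fix one $Q$. Move $v_Q$ slightly so that $v_Q\cdot F\ne0$ on $I_{n+1}$ and \eqref{cell} still holds for $X$. The compact set
$$Z=\{z\in Q:v_Q\cdot X\le n\}\cup\{z\in\alpha_Q:v_Q\cdot X\le n+1\}$$
does not meet $\beta_Q$. Draw two disjoint cross-cuts of $Q$ with ends on $\alpha_Q$, both running close to $\beta_Q$, and remove the band between them from $M_{n+1}$. What remains are two disjoint closed disks $K$ and $D$. The disk $K$ contains $S$ and all the other cells, and $D\subset Q$ contains a neighborhood of $Z$ in $Q$.

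Apply Lemma \ref{push} with $v=v_Q$ and $R=n+1$. The new map has norm greater than $n+1$ on $D$. By (c), its $v_Q$-component is still greater than $n$ on the closure of $Q\setminus D$, and greater than $n+1$ on the closure of $\alpha_Q\setminus D$. So its norm exceeds $n$ on $Q$ and $n+1$ on $\alpha_Q$.

Treat the finitely many cells in turn. By (a), each step changes the datum on $S$ and on the other cells arbitrarily little, so the strict inequalities already obtained are preserved. The result $(F_{n+1},X_{n+1})$ satisfies (iii), and (i) for $n+1$. If all the errors on $S$ are small enough, it satisfies (iv). It also satisfies (ii) for $n+1$, because $s_{n+1}$ is then close to $s$ and $s(I_{n+1})=I_{n+1}$. This completes the induction.

\smallskip
By (iv), the maps $X_n$ converge locally uniformly on $M$ to a map $X$. On $M\setminus P$ the convergence is $C^1$ and $dX\ne0$, since $\prod(1-2^{-n-1})>0$. So $X$ is a conformal minimal immersion there. By (iii) and (iv), $|X|\ge n-1$ on $M_{n+1}\setminus M_n$, so $X$ is proper.

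As $\gamma$ is a homeomorphism onto the closed set $\Gamma$, the maps $s_n$ converge to a continuous map $s:O\to O$ with $X=\gamma\circ s$. It fixes $P$ and maps each component of $O$ into itself. It is strictly increasing because $dX\ne0$, and it is onto because $X$ is proper. Finally, a conformal harmonic map which is $C^1$ up to a boundary arc and maps it into a regular $C^\infty$ curve is $C^\infty$ up to that arc \cite[Section 2.3]{DHT}.
\end{proof}

\begin{remark}\label{rem}
(a) The surface $X$ is complete, since it is proper.

(b) A simply connected solution cannot always share the symmetries of $\Gamma$. Let $\Gamma$ consist of three helices, each invariant under a screw motion $\sigma$. Suppose that $X$ is as in Theorem \ref{main} and $X\circ\phi=\sigma\circ X$ for a homeomorphism $\phi$ of $M$. Then $\phi^2$ is a conformal automorphism of $\HH$ which maps three disjoint boundary arcs onto themselves. It fixes their endpoints, so it is the identity. This is absurd, as $\sigma^2$ has no fixed point.
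\end{remark}

\section{Least area}
When can a solution be found which minimizes area? We give a sufficient condition which involves only the position of the curves. Write $r=(x_1^2+x_2^2)^{1/2}$ and $\Sigma=[0,1]\times\R$, and set
$$\kappa_0=\min_{t>0}\frac{\cosh t}{t}=1.5088\ldots=\tan 56.4\ldots^\circ.$$
The double cone $r=\kappa_0|x_3|$ is the envelope of the catenoids $r=\lambda\cosh(x_3/\lambda)$.

\begin{definition}\label{la}
A continuous map $X:\Sigma\to\R^3$, smooth in the interior, has {\it least area} if $\Area(X|_R)\le\Area(Y)$ for every compact rectangle $R\subset\Sigma$ and every $Y\in C^0(R)\cap W^{1,2}(R)$ with $Y=X$ on $\partial R$.
\end{definition}

\begin{theorem}\label{least}
Let $\gamma_0,\gamma_1:\R\to\R^3$ be injective continuous curves with disjoint images, and let $\Gamma$ be their union. Suppose that $x_3(\gamma_i(t))\to\pm\infty$ as $t\to\pm\infty$, and that
$$r\le\kappa|x_3|+C_0\quad\text{on }\Gamma$$
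for some constants $C_0$ and $0\le\kappa<\kappa_0$. Then there is a proper continuous map $X:\Sigma\to\R^3$ with the following properties:
\begin{itemize}
\item[(a)] $X$ is a conformal minimal immersion in the interior of $\Sigma$, and it maps $\{i\}\times\R$ homeomorphically onto $\gamma_i(\R)$ for $i=0,1$;
\item[(b)] $X$ has least area and lies in the closed convex hull of $\Gamma$;
\item[(c)] if $\Gamma$ is locally rectifiable, then $X$ has finite area on compact sets.
\end{itemize}
\end{theorem}

\begin{proof}
Choose polygonal arcs $\gamma_i^n:[-n-1,n+1]\to\R^3$ which are within $1/n$ of $\gamma_i$ on $[-n,n]$ and linear on the two remaining intervals. Let the two arcs have the same endpoints, situated within $1/n$ of the midpoints of the segments $[\gamma_0(\pm n),\gamma_1(\pm n)]$. With the vertices in general position, their union $\Gamma_n$ is a simple closed polygon. The sets $\{r\le\pm\kappa x_3+C_0\}$ are convex. So for large $n$ we have $r\le\kappa|x_3|+C_1$ on $\Gamma_n$, with $C_1$ independent of $n$. Furthermore $\gamma_i^n(t_n)\to\gamma_i(t)$ if $t_n\to t\in\R$, and $x_3(\gamma_i^n(t_n))\to\pm\infty$ if $t_n\to\pm\infty$.

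Let $X_n$ be a Douglas solution for $\Gamma_n$. It is a conformal harmonic disk of least area which maps the boundary homeomorphically onto $\Gamma_n$, and it has no interior branch point \cite{O,G}. Parametrize it conformally by $\Sigma$, with the two ends of $\Sigma$ going to the common endpoints of the arcs. Then
$$X_n(i,y)=\gamma_i^n(s_i^n(y)),\qquad i=0,1,$$
with $s_i^n$ increasing. After a translation in $y$ we may assume that $x_3(X_n(o))=0$, where $o=(\frac12,0)$. Denote by $m_z$ the harmonic measure on $\partial\Sigma$ seen from an interior point $z$. The following estimate takes the place of an area bound.

\begin{lemma}\label{hardy}
There are constants $p>1$ and $C$, independent of $n$ and $z$, such that $|X_n(o)|\le C$ and
\begin{equation}\label{Hp}
\int_{\partial\Sigma}|X_n|^p\,dm_z\le C\big(1+|X_n(z)|^p\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda\cosh(x_3/\lambda)\ge\kappa|x_3|+(1-\kappa/\kappa_0)\lambda$. So there is $\lambda_0>0$ such that $\Gamma_n$ lies in $\{r<\lambda\cosh(x_3/\lambda)\}$ for all $\lambda\ge\lambda_0$. Letting $\lambda$ decrease from infinity, we see from the maximum principle that the whole disk $X_n$ lies in these regions. At a given point take $\lambda=\max(\lambda_0,|x_3|)$. It follows that $X_n$ lies in
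$$\Omega=\{r\le2|x_3|+2\lambda_0\}.$$
In particular $X_n(o)$ is bounded.

The function $\varphi=(9x_3^2-r^2)^{1/2}$ is smooth, positive and homogeneous of degree one on $V=\{r\le\frac52|x_3|\}\setminus\{0\}$. Its Hessian is negative semidefinite and vanishes only in the radial direction. Hence its trace on any $2$-plane $\Pi$ is at most $-c/|x|$, with $c>0$. If $p>1$ is close to $1$, then
$$\tr_\Pi\nabla^2\varphi^p\le p\,\varphi^{p-1}\Big(\tr_\Pi\nabla^2\varphi+(p-1)\frac{|\nabla\varphi|^2}{\varphi}\Big)\le0\quad\text{on }V.$$
On the other hand, $\tr_\Pi\nabla^2\log(1+|x|^2)\ge4(1+|x|^2)^{-2}$.

The set $\Omega\setminus V$ is bounded. Let $\chi$ be a smooth function which vanishes near its closure and equals $1$ outside a compact set. For large $A$ the function
$$u=A\log(1+|x|^2)-\chi\varphi^p$$
satisfies $\tr_\Pi\nabla^2u\ge0$ on $\Omega$ for every $\Pi$. So $u\circ X_n$ is subharmonic, and $u(X_n(z))\le\int u\circ X_n\,dm_z$. Since
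$$-C'(1+|x|^p)\le u\le C'-c'|x|^p\quad\text{on }\Omega$$
with $c'>0$, we obtain \eqref{Hp}.
\end{proof}

By Helly's theorem we may assume that $s_i^n$ converges pointwise to a nondecreasing function $s_i:\R\to[-\infty,\infty]$. If $s_i$ took an infinite value, $|X_n|$ would tend to infinity on a half line. This is excluded by \eqref{Hp} at $z=o$ and Fatou's lemma. So the boundary values of $X_n$ converge pointwise to
$$f(i,y)=\gamma_i(s_i(y)).$$
They are bounded in $L^p(m_o)$, so they converge in $L^1(m_o)$. Therefore $X_n$ converges, smoothly on compact subsets of the interior, to the Poisson integral $X$ of $f$. The map $X$ is harmonic and weakly conformal, and it lies in the closed convex hull of $\Gamma$. It is not constant, because the two curves are disjoint. By Fatou's lemma,
\begin{equation}\label{Hp2}
\int_{\partial\Sigma}|f|^p\,dm_z\le C\big(1+|X(z)|^p\big).
\end{equation}

We shall use the following classical fact twice.
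\begin{itemize}
\item[($*$)] A weakly conformal harmonic map which is constant on a boundary interval is constant.
\end{itemize}
Indeed, the map extends across the interval by reflection. Its tangential derivative vanishes there, and by conformality so does its normal derivative.

By ($*$), each $s_i$ is strictly increasing. Suppose $s_i$ has a jump. Then $f$ has distinct one-sided limits $q,q'$ at some point $z_0$. As $\rho\to0$, the maps $X(z_0+\rho z)$ converge on a half plane to $q+(q'-q)\vartheta/\pi$, where $\vartheta$ is the polar angle measured from the boundary. This map has rank one and is not conformal. So $s_i$ is continuous, and $X$ is continuous on $\Sigma$.

Next we show that $s_i$ is onto. Suppose that $s_0$ is bounded above; the other cases are alike. For $k=1,2,\dots$ put
$$d_k=1+|X(\tfrac12,k)|,\qquad X^k(x,y)=X(x,y+k)/d_k.$$
By \eqref{Hp2} the boundary values of $X^k$ are bounded in $L^p(m_o)$. Along a subsequence they converge weakly, and $d_k\to d\in[1,\infty]$. The maps $X^k$ then converge to the Poisson integral $Y$ of the weak limit, and $Y$ is weakly conformal. On the side $x=0$ the limit is the constant $q_0/d$, where $q_0=\gamma_0(\sup s_0)$. By ($*$), $Y\equiv q_0/d$. If $d=\infty$, this contradicts $|Y(o)|=1$. If $d<\infty$, Fatou's lemma shows that $s_1$ is bounded above too, and the limit on the side $x=1$ is $\gamma_1(\sup s_1)/d$. Then the two curves have a common point, which is again a contradiction.

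Thus $X$ maps the sides of $\Sigma$ homeomorphically onto the two curves. For any constant $h$, the function $(h-x_3\circ f)^+$ is in $L^1(m_o)$ and vanishes for large $y$. So its Poisson integral tends to $0$ as $y\to+\infty$, uniformly in $x$. Hence $x_3\circ X\to+\infty$ as $y\to+\infty$. The same argument applies at the other end, and $X$ is proper.

Let us prove that $X$ has least area. Let $R$ and $Y$ be as in Definition \ref{la}. If $R$ is in the interior of $\Sigma$, then $Y+X_n-X$ is a competitor for $X_n|_R$, and the claim follows as $n\to\infty$. In general, $X\in W^{1,2}(R)$ by Dirichlet's principle. Let $h_\varepsilon$ be the homothety with ratio $1-\varepsilon$ about the center of $R$. Then $X\circ h_\varepsilon\to X$ in $W^{1,2}(R)$, and by the interior case
$$\Area(X\circ h_\varepsilon|_R)\le\Area(Y+X\circ h_\varepsilon-X).$$
Letting $\varepsilon\to0$ proves (b).

To finish (a) we must exclude interior branch points. Put $F=2\partial X/\partial z$ and $F_n=2\partial X_n/\partial z$. Suppose $F=(z-z_0)^m\hat F$, with $m\ge1$ and $\hat F(z_0)\ne0$. Let $w$ be the complex conjugate of $\hat F(z_0)$, and let $N_0=N(\hat F(z_0))$. Choose a small closed disk $\Delta$ about $z_0$ on which $\hat F\cdot w\ne0$ and $N(\hat F)\cdot N_0>0$. By Hurwitz's theorem, for large $n$ the function $F_n\cdot w$ has a zero $z_n$ inside $\Delta$. Two vectors of $\mathcal N$ with zero dot product are proportional, so $N(F_n(z_n))=N(w)=-N_0$. Thus the Jacobi field $N(F_n)\cdot N_0$ of $X_n$ is positive on $\partial\Delta$ and negative at $z_n$. It has a nodal domain compactly contained in $\Delta$, so $X_n|_\Delta$ is unstable. This contradicts the least area property of $X_n$.

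Finally, suppose that $\Gamma$ is locally rectifiable. Then $f$ has locally bounded variation. On $[0,1]\times[-T,T]$ the derivative $X_y$ is the Poisson integral of a finite measure plus a function which is smooth up to the boundary. So $\int_{-T}^T|X_y|\,dy$ is bounded independently of $x$. Since $|X_x|=|X_y|$, Fubini's theorem shows that the curves $X(\cdot,\pm T)$ have finite length for almost every $T$. For such $T$ the images of the boundaries of the rectangles $[\varepsilon,1-\varepsilon]\times[-T,T]$ have bounded length. The isoperimetric inequality for minimal disks now gives (c).
\end{proof}

\begin{remark}
If both curves are invariant under a screw motion or a translation along the $x_3$-axis, the hypothesis of Theorem \ref{least} holds with $\kappa=0$. It continues to hold after any bounded perturbation which keeps the curves simple and disjoint. For periodic curves our minimizing property differs from that of \cite{C}, where the competitors are periodic as well.
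\end{remark}

\section{Convex hull}
A compact minimal surface lies in the convex hull of its boundary, and so do the strips of Theorem \ref{least}. The next example shows that the surfaces of Theorem \ref{main} must sometimes leave it. The example satisfies the hypotheses of Theorem \ref{least} except that $\kappa=6\sqrt2$. Hence some bound on $\kappa$ is necessary in that theorem.

\begin{proposition}\label{hull}
Let $\Gamma$ be the union of the two curves
$$\gamma_\pm(t)=\big(6\sqrt{1+t^2},\ \pm6\sqrt{1+t^2},\ t\big),\qquad t\in\R.$$
No connected, proper, possibly branched minimal surface with boundary $\Gamma$ is contained in the closed convex hull of $\Gamma$.
\end{proposition}

\begin{proof}
The closed convex hull is contained in $U=\{x_1\ge6,\ x_1\ge6|x_3|\}$. Suppose that such a surface $X$ lies in $U$. Consider the piece of a catenoid
$$\mathcal C=\Big\{\sqrt{(x_1-1)^2+x_2^2}=\tfrac14\cosh4x_3,\ \ |x_3|\le\tfrac14\Big\}.$$
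Its horizontal circles have radius less than $0.39$. So $|x_2|<x_1<1.39$ on $\mathcal C$. Consequently, for every $\rho>0$ the dilate $\rho\,\mathcal C$ misses $\Gamma$, and its boundary misses $U$. For $\rho\le4$ all of $\rho\,\mathcal C$ misses $U$.

Suppose that $X$ meets some $\rho\,\mathcal C$. As $X$ is proper, there is a least such $\rho$, and the contact occurs at an interior point of both surfaces. Near that point $X$ lies on one side of $\rho\,\mathcal C$, for otherwise it would meet a slightly smaller dilate. By the maximum principle and analytic continuation, $X$ lies in the complete catenoid containing $\rho\,\mathcal C$. But that catenoid does not contain $\Gamma$.

So $X$ misses all the dilates of $\mathcal C$. On the arc $x_1=1+\frac14\cosh4x_3$, $x_2=0$ of $\mathcal C$, the ratio $x_3/x_1$ takes every value in $[-\frac16,\frac16]$. Hence the dilates cover $U\cap\{x_2=0\}$, and $X$ misses the plane $x_2=0$. This plane separates $\gamma_+$ from $\gamma_-$, so $X$ is not connected.
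\end{proof}

We end with some questions which our methods leave open.\\

\noindent{\bf Problems.}
\begin{enumerate}
\item Does Theorem \ref{main} hold for every complete curve, with no regularity assumption? Lemma \ref{correct} linearizes the boundary condition and does not apply to rough curves.

\item What is the supremum of the numbers $\kappa$ for which Theorem \ref{least} is true? It lies between $\kappa_0$ and $6\sqrt2$.

\item Which complete curves bound a proper simply connected surface of least area, if the surface is allowed to leave the convex hull?

\item Does the periodic strip of \cite{C} always have least area in the sense of Definition \ref{la}?
\end{enumerate}

\end{document}
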